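\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Sharp thresholds for vertex Tur\'an problems in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alishahi and Taherkhani determined the largest $F$-free induced subgraph of the Kneser graph $K(n,k)$ when $n$ is large enough in terms of $k$ and $F$. We prove that for every graph $F$ their theorem already holds for $n$ linear in $k$. If $F$ is bipartite, we find the optimal threshold up to an additive constant. Below the threshold the extremal families consist of a full star and a number of further sets. We determine this number exactly, outside of transition windows of bounded width, down to a critical value of $n/k$ below which it is exponential in $k$. For graphs of higher chromatic number $\chi$, the same description holds whenever $n/k$ stays inside the range where the Erd\H os matching conjecture is valid, in particular for $n\ge(2\chi-1+\eps)k$. We also answer a question of Gerbner, Methuku, Nagy, Patk\'os and Vizer on Hilton--Milner type families.
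\end{abstract}

\section{Introduction}

The \textit{Kneser graph} $K(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as its vertices and the disjoint pairs as its edges. We call a family $\cF\subseteq\binom{[n]}{k}$ \textit{$F$-free} if $K(n,k)[\cF]$ has no subgraph isomorphic to $F$. The vertex Tur\'an problem asks for the largest size $ex_v(n,k,F)$ of an $F$-free family.

Throughout the paper $F$ is a fixed graph with $t$ vertices and chromatic number $s+1\ge2$, and $\eta$ is the least size of a color class in a proper $(s+1)$-coloring of $F$. For an $s$-set $L\subseteq[n]$, the family $\cC(L)$ of all $k$-sets meeting $L$ is called a \textit{constellation}, or a \textit{star} if $s=1$. It is $F$-free and has size
\[
M=\binom nk-\binom{n-s}{k}.
\]
It remains $F$-free after adding $\eta-1$ sets with a common element, and for large $n$ this is optimal.

\begin{theorem}[Alishahi, Taherkhani \cite{AT}]\label{at}
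Let $k\ge2$. If $n$ is large enough, then $ex_v(n,k,F)=M+\eta-1$, and every extremal family contains a constellation.
\end{theorem}

Let $n_0(k,F)$ be the least integer such that this conclusion holds for all $n\ge n_0(k,F)$. Bounds on it are known in some special cases.
\begin{itemize}
\item For $F=K_2$, the threshold is $2k+1$ by the theorems of Erd\H os, Ko and Rado \cite{EKR} and of Hilton and Milner \cite{HM}.
\item For $F=K_{s+1}$, the matching conjecture of Erd\H os \cite{E} predicts $ex_v(n,k,F)=M$ for $n\ge(s+1)(k+1)$. Frankl \cite{F} proved this equality for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FK} proved it for $n\ge\frac53sk-\frac23s$ if $s$ is large. Chi, Sun and Wang \cite{CSW} recently settled the conjecture for fixed $k$ and large $s$, which is the regime opposite to ours.
\item Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS} showed $n_0(k,K_{1,2})=2k+2$ for $k\ge3$, and asked for the threshold of $K_{1,b}$. The upper bound $(3+o(1))k$ is proved in \cite{AT}.
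\item The case $F=K_{a,b}$ was introduced by Katona and Nagy \cite{KN}. The threshold given for it in \cite{AT} is quadratic in $k$.
\end{itemize}

Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} singled out two problems raised by Theorem \ref{at}: to find $n_0(k,F)$, and to describe the large $F$-free families that are not of the extremal type. They studied the second one for complete multipartite graphs and even cycles, with $n$ large in terms of $k$; see also Taherkhani \cite{T}. We address both problems for general graphs.

There are two natural obstacles to Theorem \ref{at} when $n$ is linear in $k$. The first is that families far from any constellation may be too large. Let $\gamma_s$ be the infimum of those $\gamma\ge s+1$ for which $ex_v(n,k,K_{s+1})=M$ holds whenever $k$ is large and $n\ge\gamma k$. By the results above,
\[
\gamma_1=2,\qquad \gamma_s\le2s+1\ \text{ for all } s,\qquad \gamma_s\le 5s/3\ \text{ for large } s,
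\]
and the matching conjecture would give $\gamma_s=s+1$.

The second obstacle is that a few sets added to a constellation may leave too little room to complete a copy of $F$. We measure this with a fractional precoloring extension problem.

\begin{defn}\label{ext}
Let $H_1,\dots,H_h$ be measurable subsets of an interval, or subsets of a finite set with the counting measure. An \textit{$m$-extension} of them consists of a proper coloring $c:V(F)\to\{0,1,\dots,s\}$ and subsets $X_v$, $v\in V(F)$, of the same space such that
\begin{itemize}
\item adjacent vertices receive disjoint sets,
\item the vertices of color $0$ receive sets $H_i$ with distinct indices,
\item all other vertices receive sets of measure at least $m$.
\end{itemize}
For $h\ge\eta$, let $\rho_h=\rho_h(F)$ be the infimum of those $x\ge1$ for which any $h$ subsets of $[0,x]$ of measure $1$ have a $1$-extension. Put $\rho_\infty=\lim_{h\to\infty}\rho_h$.
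\end{defn}

Clearly $s+\eta\ge\rho_\eta\ge\rho_{\eta+1}\ge\dots\ge\rho_\infty\ge2$. The existence of an extension depends only on the measures of the atoms of the Venn diagram of the $H_i$, and it is decided by finitely many linear programs. Hence each $\rho_h$ with $h<\infty$ is a computable rational number. Our main result says that, once the first obstacle is absent, these numbers determine $ex_v(n,k,F)$.

\begin{theorem}\label{main}
For any graph $F$, any $\gamma>\gamma_s$ and any $h\ge\eta$ there exist $C$ and $k_0$ such that the following hold for $k\ge k_0$.
\begin{enumerate}
\item[(i)] If $n\ge\max\{\gamma k,\rho_hk+C\}$, then every $F$-free family of size at least $M$ has fewer than $h$ members outside some constellation. In particular, $ex_v(n,k,F)\le M+h-1$.
\item[(ii)] If $k+s<n\le\rho_hk-C$, then $ex_v(n,k,F)\ge M+h$.
\end{enumerate}
\end{theorem}

Applying (i) to $h+1$ and (ii) to $h$, we get, for a suitable constant $C$ and large $k$,
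\[
ex_v(n,k,F)=M+h\qquad\text{if}\qquad\max\{\gamma k,\rho_{h+1}k+C\}\le n\le\rho_hk-C,
\]
and in this range every extremal family contains a constellation. At $\rho_\infty$ the excess over $M$ changes from bounded to exponential.

\begin{theorem}\label{below}
For any graph $F$, any $\gamma>\gamma_s$ and any $\eps>0$ there exists $c>0$ such that for all large $k$ we have
\begin{align*}
ex_v(n,k,F)&\le(1+e^{-ck})M&&\text{if } n\ge\gamma k,\\
ex_v(n,k,F)&\ge M+e^{ck}&&\text{if } 2k\le n\le(\rho_\infty-\eps)k.
\end{align*}
\end{theorem}

The case $h=\eta$ of Theorem \ref{main} gives the threshold in Theorem \ref{at}.

\begin{corollary}\label{thr}
For every graph $F$ and every $\gamma>\gamma_s$ we have
\[
\rho_\eta k-O(1)\le n_0(k,F)\le\max\{\rho_\eta,\gamma\}k+O(1).
\]
If $F$ is bipartite, or if $\rho_\eta>\gamma_s$, then $n_0(k,F)=\rho_\eta k+O(1)$. If $F$ is a star forest containing $K_{1,2}$, then $n_0(k,F)=2k+2$ for all large $k$.
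\end{corollary}

The last assertion solves the problem from \cite{GLPPS} for large $k$. Unlike the rest of the corollary, it is a quick consequence of a removal lemma of Das and Tran \cite{DT}.

The parameters can be evaluated in the most studied cases. If $F$ is bipartite, let $d$ be the least integer such that, in some proper $2$-coloring, all vertices of one color have degree at most $d$. If $F$ is complete multipartite, let $d=\eta$.

\begin{prop}\label{values}
\begin{enumerate}
\item[(i)] Every graph $F$ satisfies $\rho_\eta\le\Delta(F)+1$.
\item[(ii)] If $F$ is bipartite or complete multipartite, then $\rho_\infty$ is the root $x>1$ of the equation $x(1-1/x)^d=s$.
\item[(iii)] If $F$ is complete multipartite, then $\rho_h$ is the least $x\ge1$ with $x\,\mathbb E\binom{h-Z}{\eta}\ge s\binom h\eta$, where $Z$ takes values in $\{\lfloor h/x\rfloor,\lceil h/x\rceil\}$ and has mean $h/x$. In particular, $\rho_\eta=s+\eta$.
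\end{enumerate}
\end{prop}

For example, for $F=C_4$ the numbers $\rho_2,\rho_3,\dots$ are $3,3,\frac{14}5,\frac{25}9,\frac{11}4,\dots$, with limit $\frac{3+\sqrt5}2$. So if $k\to\infty$ and $n/k\to x$, then the difference $ex_v(n,k,C_4)-\binom{n-1}{k-1}$ is eventually as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
x&(3,\infty)&(\frac{14}5,3)&(\frac{25}9,\frac{14}5)&(\frac{11}4,\frac{25}9)&\cdots&(2,\frac{3+\sqrt5}2)\\ \hline
\text{difference}&1&3&4&5&\cdots&e^{\Theta(k)}
\end{array}
\]
This resembles the behavior of codes near the Plotkin bound \cite{P}. The averaging and Ramsey arguments behind Proposition \ref{values} are familiar from the theory of list decoding \cite{ABP,B}. The difficulty in Theorem \ref{main} lies elsewhere: we have to rule out deleting many sets of a constellation in exchange for even more sets outside it. The following stability theorem does this.

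\begin{theorem}\label{stab}
For any graph $F$ and any $\gamma>\gamma_s$, $h\ge\eta$ and $K\ge1$ there exist $C,k_0$ and $\eps>0$ with the following property. Let $k\ge k_0$ and $n\ge\max\{\gamma k,\rho_hk+C\}$. If $\cF\subseteq\binom{[n]}k$ is $F$-free and $|\cF|\ge M-\eps\binom{n-1}{k-1}$, then for some $s$-set $L$ we have
\[
|\cF\setminus\cC(L)|<h\qquad\text{or}\qquad|\cC(L)\setminus\cF|\ge K\,|\cF\setminus\cC(L)|.
\]
\end{theorem}

The plan of first finding an approximate structure and then improving it with the Kruskal--Katona theorem follows \cite{EKL,FK,KL}. The new ingredient is Lemma \ref{key}, a random restriction argument that turns the extension property of $h$ sets into an inequality for families of any size. It requires only a bounded number of spare elements.

Finally, we turn to fixed $k$. Let $\ell(\cF)$ be the least number of sets whose deletion makes $\cF$ intersecting, and let
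\[
\cS_j=\left\{G\in\binom{[n]}k:1\in G,\ G\cap[2,j+1]\ne\emptyset\right\}.
\]
In \cite{GMNPV} it is asked whether, for every bipartite $F$, the maximum size of an $F$-free family with $\ell(\cF)\ge\eta$ is asymptotically attained by enlarging some $\cS_j$. For $F=K_2$ there are no such families at all. In every other case the answer is yes. The proof uses the $\Delta$-system method of Deza, Erd\H os and Frankl \cite{DEF}.

\begin{theorem}\label{hm}
For any bipartite graph $F\ne K_2$ and any $k\ge3$ there is an integer $\sigma$ with $0\le\sigma\le\eta k$ such that the following hold for large $n$.
\begin{itemize}
\item Every $F$-free family $\cF\subseteq\binom{[n]}k$ with $\ell(\cF)\ge\eta$ has size at most $|\cS_\sigma|+O(n^{k-3})$.
\item Some $F$-free family $\cG\subseteq\binom{[n]}k$ with $\ell(\cG)\ge\eta$ contains $\cS_\sigma$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not improve the known bounds on $\gamma_s$. For non-bipartite graphs with $\rho_\eta\le\gamma_s$, such as cliques, we therefore obtain a linear threshold but not its optimal coefficient. For complete multipartite graphs, $n_0(k,F)=(s+\eta)k+O(1)$ holds unconditionally if $\eta\ge s+2$, and the matching conjecture would imply it for all $\eta\ge2$.
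\end{remark}

Below $\rho_\infty$, finding the largest family that can be added to a constellation is a coding problem. For $C_4$ it is essentially the problem of the largest constant weight code with a given minimum distance. We do not know whether this is the only remaining difficulty.

\begin{question}
Let $\gamma_s<x<\rho_\infty$ and $n=\lfloor xk\rfloor$. Is the excess $ex_v(n,k,F)-M$ attained, up to a factor $1+o(1)$, by a family containing a constellation?
\end{question}

\section{Proofs}

We first collect the results that we use. For $\cD\subseteq2^V$, let $d_j(\cD)$ be the proportion of the $j$-subsets of $V$ that belong to $\cD$. Let $\mu_p(\cD)$ be the probability that $X\in\cD$, where $X$ contains each element of $V$ independently with probability $p$. We write $\cA^\uparrow$ for the family of those subsets of $V$ that contain a member of $\cA$.

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{kk}
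Let $\cA,\cL\subseteq\binom{[n]}k$, where $\cL$ is an initial segment of the lexicographic order and $|\cA|\ge|\cL|$. Then $d_j(\cA^\uparrow)\ge d_j(\cL^\uparrow)$ for all $j$.
\end{theorem}

\begin{theorem}[Bollob\'as, Thomason \cite{BT}]\label{bt}
If $\cD\subseteq2^V$ is closed under taking subsets and $1\le i\le j\le|V|$, then $d_i(\cD)^{1/i}\ge d_j(\cD)^{1/j}$.
\end{theorem}

Let $\cA\subseteq\binom Vk$, $|V|=N$ and $k\le u\le u'<N$. Applying Theorem \ref{bt} to $2^V\setminus\cA^\uparrow$ and to $\{V\setminus X:X\in\cA^\uparrow\}$ gives
\begin{equation}\label{up}
d_u(\cA^\uparrow)\ge1-e^{-d_k(\cA)u/k}\qquad\text{and}\qquad d_{u'}(\cA^\uparrow)\ge d_u(\cA^\uparrow)^{\frac{N-u'}{N-u}}.
\end{equation}

The next statement is the qualitative form of Theorem 3.19 in the arXiv version of \cite{EKL}.

\begin{theorem}[Ellis, Keller, Lifshitz \cite{EKL}]\label{ekl}
For any $s\ge1$, $0<p<p_0<1$ and $\eps>0$ there exists $\delta>0$ such that the following holds for all $n\ge s$. If $\cU\subseteq2^{[n]}$ is closed under taking supersets, $\mu_{p_0}(\cU)\le1-(1-p_0)^s$ and $\mu_p(\cU)\ge1-(1-p)^s-\delta$, then $\mu_p(\{X\in\cU:X\cap L=\emptyset\})\le\eps$ for some $s$-set $L$.
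\end{theorem}

For star forests we need the following case of the removal lemma in \cite{DT}. There the number of disjoint pairs is assumed to be small. If it is not, the conclusion is trivial for a large enough $C_0$.

\begin{theorem}[Das, Tran \cite{DT}]\label{dt}
There is an absolute constant $C_0$ such that if $n>2k$ and $\cG\subseteq\binom{[n]}k$ has size $\binom{n-1}{k-1}$, then some star $\cS$ satisfies
\[
|\cG\setminus\cS|\le\frac{C_0\,n}{n-2k}\cdot\frac{e(K(n,k)[\cG])}{\binom{n-k-1}{k-1}}.
\]
\end{theorem}

Our first lemma transfers Definition \ref{ext} to finite sets.

\begin{lemma}\label{round}
Let $h\ge\eta$ and $C_1=2^{h+t}+1$. If $N>\rho_hk$, then any $h$ sets in $\binom{[N]}k$ have an $(N/\rho_h-C_1)$-extension in $[N]$.
\end{lemma}

\begin{proof}
Take $x\le N/k$ with the property in Definition \ref{ext} and with $N/x\ge N/\rho_h-1$. Replace each $j\in[N]$ by the interval $[j-1,j)$, and enlarge the given sets to measure $N/x$. By scaling, the enlarged sets have an $(N/x)$-extension in $[0,N]$, and hence so do the original ones.

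Every atom of the Venn diagram of the original sets has integer measure, and the sets $X_v$ with $c(v)\ne0$ cut it into at most $2^t$ pieces. Replace these pieces by disjoint sets of elements of that atom, rounding their measures down. This preserves disjointness, and each $X_v$ loses at most $2^{h+t}$.
\end{proof}

The second lemma lets us pass from sets containing one member of a family to sets containing $t$ members.

\begin{lemma}\label{many}
Let $\cA\subseteq\binom Vk$, $|V|=N$, $0\le r\le N-k$ and $\eps>0$. One can delete at most $\frac t\eps\binom Nk/\binom{k+r}k$ members of $\cA$ so that the remaining family $\cA'$ has the following property. For every $k\le u\le N-r$, a uniformly random $(u+r)$-subset of $V$ contains at least $t$ members of $\cA$ with probability at least $(1-\eps)d_u(\cA'^{\,\uparrow})$.
\end{lemma}

\begin{proof}
Delete $A\in\cA$ if more than an $\eps$ fraction of its supersets of size $k+r$ contain fewer than $t$ members of $\cA$. By double counting, at most $\frac t\eps\binom N{k+r}/\binom{N-k}r=\frac t\eps\binom Nk/\binom{k+r}k$ sets are deleted.

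Choose a random $u$-set $X$ and an independent random ordering of $V$, and add to $X$ the first $r$ elements outside $X$. If $X$ contains some $A\in\cA'$, then the resulting set contains $A$ and the first $r$ elements outside $A$. So, given such an $X$, it contains $t$ members of $\cA$ with probability at least $1-\eps$.
\end{proof}

Next we show that large $F$-free families are close to constellations.

\begin{lemma}\label{close}
Fix $\gamma>\gamma_s$. Let $k\to\infty$ and $n\ge\gamma k$, and let $\cF\subseteq\binom{[n]}k$ be $F$-free with $|\cF|\ge M-o\big(\binom{n-1}{k-1}\big)$. Then $|\cF\setminus\cC(L)|=o\big(\binom{n-s-1}{k-1}\big)$ for some $s$-set $L$.
\end{lemma}

\begin{proof}
Fix $1/\gamma<p<p_0<1/\gamma_s$, and let $\cU$ consist of the subsets of $[n]$ containing at least $t$ members of $\cF$. As $\cF$ is $F$-free, $\cU$ has no $s+1$ pairwise disjoint members. The same is then true of the family of those $\lfloor p_0n'\rfloor$-subsets of $[n']$ whose intersection with $[n]$ lies in $\cU$. Letting $n'\to\infty$ and using the definition of $\gamma_s$, we obtain $\mu_{p_0}(\cU)\le1-(1-p_0)^s$.

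Apply Lemma \ref{many} to $\cF$ with $r=\lceil\sqrt n\,\rceil$ and $\eps=n^{-1/4}$. Since $\binom{k+r}k\ge\binom{r+3}3\ge n^{3/2}/6$, only $o\big(\binom{n-1}{k-1}\big)$ members are deleted. Let $\cF'$ be the remaining family. For a fixed $j$, let $\cL$ consist of the $k$-sets that meet $[s-1]$, or contain $s$ and meet $[s+1,s+j]$. This is an initial segment of the lexicographic order, of size
\[
M-\binom{n-s-j}{k-1}=M-\Omega\left(\binom{n-1}{k-1}\right),
\]
so $|\cF'|\ge|\cL|$ for large $k$. With probability $1-o(1)$, a $\mu_p$-random set has size $u+r$ with $u=(p+o(1))n\ge k$. Theorem \ref{kk} and Lemma \ref{many} now give
\[
\mu_p(\cU)\ge1-(1-p)^s-p(1-p)^{s+j-1}-o(1).
\]
As $j$ is arbitrary, $\mu_p(\cU)\ge1-(1-p)^s-o(1)$. By Theorem \ref{ekl}, there is an $s$-set $L$ such that the members of $\cU$ avoiding $L$ have measure $o(1)$.

Put $N=n-s$ and $\cA=\cF\setminus\cC(L)$. Suppose that $|\cA|\ge b\binom{N-1}{k-1}$ along a subsequence, for some fixed $b>0$. Apply Lemma \ref{many} to $\cA$ on the ground set $[n]\setminus L$, with the same $r$ and $\eps$. Then $d_k(\cA')\ge bk/(2N)$ for large $k$. By \eqref{up}, the members of $\cU$ avoiding $L$ have measure at least $(1-p)^s(1-e^{-bp/2})-o(1)$, a contradiction.
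\end{proof}

We come to the key lemma. Let $\cA\subseteq\binom Vk$ and $\cD_1,\dots,\cD_s\subseteq\binom Vm$. We say that $\cD_1,\dots,\cD_s$ \textit{obstruct} $\cA$ if the following holds: whenever distinct members of $\cA$ have an extension in $V$ with $|X_v|=m$ for all $v$ of nonzero color, some such $v$ satisfies $X_v\in\cD_{c(v)}$.

\begin{lemma}\label{key}
Fix $h\ge\eta$, $\theta>0$ and an integer $a\ge0$, and put $C_2=\rho_h(C_1+2a+4)$. Let $k$ be large enough, and let $N=|V|$ satisfy $N\ge\rho_hk+C_2$ and $N-(s+1)k\ge\theta N$. If $\cD_1,\dots,\cD_s\subseteq\binom V{k+a}$ obstruct a family $\cA\subseteq\binom Vk$ with $|\cA|\ge h$, then
\[
\sum_{j=1}^sd_{k+a}(\cD_j)\ge\frac14d_k(\cA).
\]
\end{lemma}

\begin{proof}
For $0\le i\le k$ put $N_i=N-(s+1)(k-i)$, so that $(s+1)i+\theta N\le N_i\le N$. The function $N_i-\rho_hi$ is linear in $i$, and it is at least $C_2$ for $i=0$ and for $i=k$. Hence $N_i\ge\rho_hi+C_2$ for every $i$.

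Keeping $N$ fixed, we prove the following by induction on $i=4,\dots,k$. Suppose that $|W|=N_i$, and that $\cD_1,\dots,\cD_s\subseteq\binom W{i+a}$ obstruct a family $\cA\subseteq\binom Wi$ with $|\cA|\ge h$. Then $\alpha=d_i(\cA)$ and $\delta=\sum_jd_{i+a}(\cD_j)$ satisfy
\[
\delta\ge\kappa_i\alpha,\qquad\text{where }\kappa_i=\frac12-\frac i{4N}.
\]
The case $i=k$ implies the lemma.

\bigskip

\textsc{Case I}: $i=4$.

\smallskip

Fix $\eta$ members of $\cA$ and choose pairwise disjoint $(a+4)$-sets $Y_1,\dots,Y_s\subseteq W$ uniformly at random. As $N_4$ is large, with probability at least $1/2$ they avoid the fixed members. In that case a coloring whose class $0$ has size $\eta$ gives an extension with $X_v=Y_{c(v)}$ for $c(v)\neq 0$, so $Y_j\in\cD_j$ for some $j$. Thus $\delta\ge1/2\ge\kappa_i\alpha$.

\bigskip

\textsc{Case II}: $i>4$ and $|\cA|\le N^3$.

\smallskip

By Lemma \ref{round}, any $h$ members of $\cA$ have an $x$-extension with $x=\lceil N_i/\rho_h-C_1\rceil$. Note that $x\ge i+2a+4$ and $x=\Omega(N)$. For some $v$ of nonzero color, all $(i+a)$-subsets of $X_v$ lie in $\cD_{c(v)}$. Indeed, otherwise we could shrink every such $X_v$ to an $(i+a)$-set outside $\cD_{c(v)}$. Both $i+a$ and $x-i-a$ are at least $a+4$, so
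\[
\delta\ge\frac{\binom x{i+a}}{\binom{N_i}{i+a}}\ge\frac{\binom x{a+4}}{N^a\binom{N_i}i}=\frac{\Omega(N^4)}{\binom{N_i}i}\ge\alpha.
\]

\bigskip

\textsc{Case III}: $i>4$ and $|\cA|>N^3$.

\smallskip

Choose distinct elements $z_0,z_1,\dots,z_s\in W$ uniformly at random, and let $Z$ be the set of these elements. On the ground set $W\setminus Z$, which has size $N_{i-1}$, define
\begin{align*}
\cA^*&=\{A\setminus Z:A\in\cA,\ A\cap Z=\{z_0\}\},\\
\cD_j^*&=\{D\setminus Z:D\in\cD_j,\ D\cap Z=\{z_j\}\}.
\end{align*}
Given an extension of members of $\cA^*$, add $z_{c(v)}$ to $X_v$ for every $v\in V(F)$. Since $c$ is proper, we get an extension of members of $\cA$. It follows that $\cD_1^*,\dots,\cD_s^*$ obstruct $\cA^*$.

Define $\alpha^*$ and $\delta^*$ for the new families as above. By symmetry, $\mathbb E\alpha^*=\alpha$ and $\mathbb E\delta^*=\delta$. We always have
\[
\delta^*\ge\kappa_{i-1}\left(\alpha^*-h\Big/\binom{N_{i-1}}{i-1}\right).
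\]
This follows by induction if $|\cA^*|\ge h$, and otherwise the right-hand side is negative. From $N_i-s\ge2i$ we get $\binom{N_i}i\le2^sN\binom{N_{i-1}}{i-1}$. As $|\cA|>N^3$, this gives
\[
h\Big/\binom{N_{i-1}}{i-1}\le\frac{2^sh\alpha}{N^2}\le\frac\alpha{2N}.
\]
Taking expectations, we obtain $\delta\ge\kappa_{i-1}\left(1-\frac1{2N}\right)\alpha\ge\kappa_i\alpha$.
\end{proof}

We can now prove the stability theorem.

\begin{proof}[Proof of Theorem \ref{stab}]
Put $\theta=\frac15\big(1-\frac{s+1}\gamma\big)$, $a=\lceil16sK/\theta\rceil$ and $C=C_2+s$, with $C_2$ as in Lemma \ref{key}. If no $k_0$ and $\eps$ work, then there is a sequence of counterexamples with $k\to\infty$ to which Lemma \ref{close} applies. Take $L=\{l_1,\dots,l_s\}$ from that lemma, and write
\[
V=[n]\setminus L,\quad N=|V|,\quad\cA=\cF\setminus\cC(L),\quad\alpha=|\cA|\Big/\binom Nk,\quad y=\frac{\alpha N}k,\quad r=\lceil\theta N\rceil.
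\]
Then $y=o(1)$ and $|\cA|\ge h$. For large $k$ we also have $N-(s+1)k\ge4\theta N\ge3r$.

Let $\cB$ consist of those $B\in\binom V{k-1}$ for which $B\cup\{l_j\}\notin\cF$ for some $j$. Call $X\subseteq V$ \textit{blocked} if fewer than $t$ of its $(k-1)$-subsets lie outside $\cB$. The family $\cD$ of blocked sets is closed under taking subsets. At least half of the $(k-1)$-subsets of a blocked $k$-set belong to $\cB$, so
\begin{equation}\label{miss}
|\cC(L)\setminus\cF|\ge|\cB|\ge\frac{d_k(\cD)}2\binom N{k-1}\ge\frac{d_k(\cD)}{2y}\,|\cA|.
\end{equation}
To reach a contradiction it is therefore enough to show $d_k(\cD)\ge2Ky$.

Observe that in any extension of distinct members of $\cA$ in $V$, some $X_v$ with $c(v)\ne0$ is blocked. Otherwise we could choose distinct $(k-1)$-sets $B_v\subseteq X_v$ outside $\cB$ for all these $v$. The sets $B_v\cup\{l_{c(v)}\}$, together with the members of $\cA$ assigned to color $0$, would form a copy of $F$ in $\cF$.

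\bigskip

\textsc{Case I}: $\alpha\ge4t/\binom{k+r}k$.

\smallskip

Lemma \ref{many} with $\eps=1/2$ gives a subfamily $\cA'$ with $d_k(\cA')\ge\alpha/2$. By \eqref{up},
\[
d_{k+r}(\cA'^{\,\uparrow})\ge1-e^{-\theta y/2}\ge\frac{\theta y}4\qquad\text{and}\qquad d_{k+2r}(\cA'^{\,\uparrow})\ge\left(\frac{\theta y}4\right)^{1-\theta}.
\]
Choose pairwise disjoint sets $U,Y_1,\dots,Y_s\subseteq V$ with $|U|=k+3r$ and $|Y_j|=k$ uniformly at random. If $U$ contains $t$ members of $\cA$, then by the observation some $Y_j$ is blocked. Hence
\[
s\,d_k(\cD)\ge\frac12\left(\frac{\theta y}4\right)^{1-\theta}.
\]
As $y=o(1)$, this gives $d_k(\cD)\ge2Ky$ for large $k$.

\bigskip

\textsc{Case II}: $\alpha<4t/\binom{k+r}k$.

\smallskip

Since $\binom{k+r}k\ge(1+\theta N/k)^k$, for large $k$ we have $\alpha\le(1+\theta N/k)^{-(k+a)/2}$. By the observation, $s$ copies of $\cD\cap\binom V{k+a}$ obstruct $\cA$, so Lemma \ref{key} yields $d_{k+a}(\cD)\ge\alpha/(4s)$. By Theorem \ref{bt} and Bernoulli's inequality,
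\[
d_k(\cD)\ge\left(\frac\alpha{4s}\right)^{\frac k{k+a}}\ge\frac\alpha{4s}\,\alpha^{-\frac a{k+a}}\ge\frac\alpha{4s}\left(1+\frac{\theta N}k\right)^{a/2}\ge\frac{a\theta y}{8s}\ge2Ky.\qedhere
\]
\end{proof}

The lower bounds in Theorems \ref{main} and \ref{below} both use the next construction.

\begin{lemma}\label{con}
Let $N=n-s>k$, and let $j\ge1$ satisfy $\binom{N-k+j}j\ge h$. If there are sets $H_1,\dots,H_h\subseteq[N]$ of size less than $k-j$ with no $(k-s)$-extension, then $ex_v(n,k,F)\ge M+h$.
\end{lemma}

\begin{proof}
Each $H_i\cup\{1\}$ lies in at least $h$ members of $\binom{[N]}k$, so we can choose distinct $k$-sets $G_i$ with $H_i\cup\{1\}\subseteq G_i\subseteq[N]$. Let $L=[N+1,n]$, and suppose that $\cC(L)\cup\{G_1,\dots,G_h\}$ contains a copy of $F$. Give color $0$ to the sets $G_i$ in this copy, and give any other set $G$ the color $\min(G\cap L)-N$. This coloring is proper. Replacing each $G_i$ by $H_i$ and each other set $G$ by $G\setminus L$, we get a $(k-s)$-extension, a contradiction.
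\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $|\cF|\ge M$, then $|\cC(L)\setminus\cF|\le|\cF\setminus\cC(L)|$ for every $s$-set $L$. So (i) follows from Theorem \ref{stab} with $K=2$.

For (ii), put $N=n-s$ and $x=\rho_h-1/k$. If $C$ is large enough, then $N/x\le k-2^{h+1}-h-s$. As $1\le x<\rho_h$, there are sets $J_1,\dots,J_h\subseteq[0,N)$ of measure $N/x$ with no $(N/x)$-extension. We may assume that the atoms of their Venn diagram are intervals. Let $H_i$ consist of those $z\in[N]$ for which $[z-1,z)$ meets $J_i$. Then $|H_i|\le N/x+2^{h+1}<k-h$. A $(k-s)$-extension of the $H_i$ would give one of the $J_i$, which is impossible since $k-s\ge N/x$. Now apply Lemma \ref{con} with $j=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Case I in the proof of Theorem \ref{stab} does not use the assumption $n\ge\rho_hk+C$. With $K=2$, it shows that if $k$ is large and $n\ge\gamma k$, then every $F$-free family of size at least $M$ has $\alpha<4t/\binom{k+r}k$, in the notation of that proof. Therefore
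\[
|\cF|-M\le|\cA|\le4t\,\frac Nk\binom{N-1}{k-1}\left(1+\frac{\theta N}k\right)^{-k}\le\frac{4t}\theta(1+\theta)^{1-k}M,
\]
which proves the upper bound.

For the lower bound put $N=n-s$, $x=\rho_\infty-\eps/2$, $\xi=\eps/(2\rho_\infty)$ and $\zeta=2^{-t-2}\xi$. Then $N/x\le(1-\xi)k$. Let $h=\lceil e^{ck}\rceil$, where $c>0$ is small. As $x<\rho_h$, there are sets $J_1,\dots,J_h\subseteq[0,N]$ of measure $N/x$ with no $(N/x)$-extension. Choose independent uniform points $\omega_1,\dots,\omega_N\in[0,N]$ and put $H_i=\{z:\omega_z\in J_i\}$.

The Venn diagrams of the collections of at most $t$ sets $J_i$ have at most $(2h+1)^t$ atoms in total. By Hoeffding's inequality, the number of points in a given atom differs from its measure by more than $\zeta k$ with probability at most $2e^{-2\zeta^2k/\rho_\infty}$. So if $c$ is small enough, we can fix the points so that no such deviation occurs. With $j=\lfloor\xi k/2\rfloor$, we then have $|H_i|<k-j$ and $\binom{N-k+j}j\ge2^j\ge h$.

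Suppose that the $H_i$ have a $(k-s)$-extension. It uses at most $t$ of them. In each atom of the Venn diagram of these sets, discard at most $\zeta k+1$ elements and map the others to disjoint subsets of measure $1$ of the corresponding atom for the $J_i$. We get an $m$-extension of the $J_i$ with $m=k-s-2^t(\zeta k+1)\ge N/x$, a contradiction. Lemma \ref{con} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}]
For (i), give the $\eta$ sets to a color class of size $\eta$, and choose sets of measure $1$ for the other vertices greedily.

For (ii), call $d$ subsets of $[0,x]$ \textit{good} if they leave a set of measure at least $s$ uncovered. For both types of graphs, a $1$-extension provides $d$ good sets. Conversely, if there are $t$ sets any $d$ of which are good, then a $1$-extension exists. The function $x(1-1/x)^d$ is increasing for $x\ge1$. If it is less than $s$, then $h$ independent events of probability $1/x$ in $[0,x]$ include no $d$ good sets, so $\rho_h\ge x$ for all $h$.

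Suppose now that $x(1-1/x)^d>s$, and take any $h'$ sets of measure $1$. By Jensen's inequality, $d$ of them chosen at random with repetition leave measure at least $x(1-1/x)^d$ uncovered on average. Choices with a repetition contribute at most $xd^2/h'$. So if $h'$ is large, any $h'$ sets include $d$ good ones. By Ramsey's theorem, for large $h$ any $h$ sets include $t$ sets any $d$ of which are good. Thus $\rho_\infty\le x$.

For (iii), a $1$-extension exists if and only if some $\eta$ of the $h$ sets are good. Let $Z(\omega)$ be the number of sets containing $\omega\in[0,x]$. The average measure left uncovered by $\eta$ of the sets is
\[
\binom h\eta^{-1}\int_0^x\binom{h-Z(\omega)}\eta\,d\omega.
\]
The mean of $Z$ is $h/x$, so by convexity this is smallest when $Z$ takes only the values $\lfloor h/x\rfloor$ and $\lceil h/x\rceil$. Such a $Z$ is realized by a Venn diagram that is symmetric in the $h$ sets, and then any $\eta$ sets leave the same measure uncovered.
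\end{proof}

\begin{proof}[Proof of Corollary \ref{thr}]
The two general bounds are Theorem \ref{main} with $h=\eta$. If $\rho_\eta>\gamma_s$, take $\gamma=\rho_\eta$. This covers bipartite graphs with $d\ge2$, since for these $\rho_\eta\ge\rho_\infty>2=\gamma_1$ by Proposition \ref{values}.

If $d=1$ and $F$ is bipartite, then $F$ is a star forest with $\eta$ nontrivial components, and $\rho_\eta=2$. Let $k$ be large, let $n\ge2k+2$, and let $\cF$ be $F$-free of size at least $\binom{n-1}{k-1}+\eta-1$. Fewer than $\eta$ members of $\cF$ have $t$ or more neighbors in $\cF$, as otherwise $F$ embeds greedily. Delete them, and let $\cG$ be any family of $\binom{n-1}{k-1}$ of the remaining sets. Every star $\cS$ satisfies $e(K(n,k)[\cG])\le t|\cG\setminus\cS|$. Moreover, $\frac{n-2k}n\binom{n-k-1}{k-1}\ge\frac k2$. So Theorem \ref{dt} gives a star $\cS$ with $|\cG\setminus\cS|\le\frac{2C_0t}k|\cG\setminus\cS|$, and hence $\cG=\cS$. As $\cG$ was arbitrary, the remaining sets form exactly a star.

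Thus $n_0(k,F)\le2k+2$. For $n=2k+1$, the family $\binom{[2k]}k$ induces a matching and has more than $\binom{2k}{k-1}+\eta$ members. So $n_0(k,F)=2k+2$ if $F$ contains $K_{1,2}$.
\end{proof}

It remains to treat the Hilton--Milner type problem.

\begin{proof}[Proof of Theorem \ref{hm}]
Call $j\ge0$ \textit{admissible} if, for all large $n$, the family $\cS_j$ is contained in an $F$-free family $\cG$ with $\ell(\cG)\ge\eta$. As $t\ge\max\{2\eta,3\}>\eta+1$, a family of $\eta+1$ pairwise disjoint sets shows that $0$ is admissible.

Let $\cF\subseteq\binom{[n]}k$ be $F$-free with $\ell(\cF)\ge\eta$. Call a set $P$ with $|P|\le2$ a \textit{kernel} if $\cF$ has $tk+1$ members that contain $P$ and are pairwise disjoint outside $P$. Let $\cF^+$ be obtained from $\cF$ by adding all $k$-sets of positive integers that contain a kernel. Then $\cF^+$ is $F$-free. Indeed, in a copy of $F$, a set containing a kernel $P$ can be replaced by some $G\in\cF$ such that $P\subseteq G$ and $G\setminus P$ avoids all sets of the copy. Repeating this, we would get a copy of $F$ in $\cF$.

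It follows that kernels are nonempty and pairwise intersecting, since otherwise $\cF^+$ contains $K_{t,t}$. Also, no kernel is disjoint from $\eta$ members of $\cF$, since $F\subseteq K_{\eta,t}$. Every element is avoided by at least $\ell(\cF)\ge\eta$ members, so all kernels are pairs. Let $j$ be their number. They either form a triangle or have a common element $z$. In the latter case their other elements lie in the union of any $\eta$ members avoiding $z$. In both cases $j\le\eta k$. Applied to the families $\cG$ above, this shows that admissible numbers are at most $\eta k$. Let $\sigma$ be the largest admissible number.

If $|P|\le2$ and $P$ is not a kernel, then some set of at most $tk^2$ elements outside $P$ meets every member of $\cF$ containing $P$. Using this for $|P|=0,1,2$ in turn, we see that every member of $\cF$ contains a kernel or one of at most $(tk^2)^3$ triples. Hence
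\[
|\cF|\le j\binom{n-2}{k-2}+O(n^{k-3})=|\cS_j|+O(n^{k-3}),
\]
and it is enough to show that $j$ is admissible.

\bigskip

\textsc{Case I}: the kernels do not form a triangle.

\smallskip

After relabeling, the kernels are $\{1,2\},\dots,\{1,j+1\}$. The families $\cF^+\cap\binom{[n']}k$ with $n'\ge n$ show that $j$ is admissible.

\bigskip

\textsc{Case II}: the kernels form a triangle.

\smallskip

The members of $\cF$ containing a kernel form an intersecting family, so at least $\eta$ members contain no kernel. Take $\eta$ of them and assign to each a kernel disjoint from it. Let $a_2,a_3,a_4$ be the numbers of members assigned to the three kernels. For every $m$, the family $\cF^+$ contains the disjoint union of $K_{a_2,m}$, $K_{a_3,m}$ and $K_{a_4,m}$, so this graph does not contain $F$.

Now for $i=2,3,4$ add to $\cS_3$ exactly $a_i$ sets whose intersection with $[4]$ is $\{2,3,4\}\setminus\{i\}$. The added sets pairwise intersect, and those added for $i$ can be disjoint only from members whose intersection with $[4]$ is $\{1,i\}$. So the resulting family induces a subgraph of the above disjoint union for large $m$, and it is $F$-free. For large $n$ its graph contains $a_2+a_3+a_4=\eta$ independent edges, so at least $\eta$ sets must be deleted to make it intersecting. Thus $3$ is admissible.
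\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M. Alishahi, A. Taherkhani, Extremal $G$-free induced subgraphs of Kneser graphs, J. Combin. Theory Ser. A 159 (2018), 269--282.

\bibitem{ABP} N. Alon, B. Bukh, Y. Polyanskiy, List-decodable zero-rate codes, IEEE Trans. Inform. Theory 65 (2019), 1657--1667.

\bibitem{B} V. M. Blinovsky, Bounds for codes in the case of list decoding of finite volume, Probl. Inf. Transm. 22 (1986), 7--19.

\bibitem{BT} B. Bollob\'as, A. Thomason, Threshold functions, Combinatorica 7 (1987), 35--38.

\bibitem{CSW} C. Chi, S. Sun, Y. Wang, A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables, arXiv:2610.16203.

\bibitem{DT} S. Das, T. Tran, Removal and stability for Erd\H os--Ko--Rado, SIAM J. Discrete Math. 30 (2016), 1102--1114.

\bibitem{DEF} M. Deza, P. Erd\H os, P. Frankl, Intersection properties of systems of finite sets, Proc. London Math. Soc. 36 (1978), 369--384.

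\bibitem{EKL} D. Ellis, N. Keller, N. Lifshitz, Stability versions of Erd\H os--Ko--Rado type theorems via isoperimetry, J. Eur. Math. Soc. 21 (2019), 3857--3902; arXiv:1604.02160.

\bibitem{E} P. Erd\H os, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest. 8 (1965), 93--95.

\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. 12 (1961), 313--320.

\bibitem{F} P. Frankl, Improved bounds for Erd\H os' Matching Conjecture, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{FK} P. Frankl, A. Kupavskii, The Erd\H os Matching Conjecture and concentration inequalities, J. Combin. Theory Ser. B 157 (2022), 366--400.

\bibitem{GLPPS} D. Gerbner, N. Lemons, C. Palmer, B. Patk\'os, V. Sz\'ecsi, Almost intersecting families of sets, SIAM J. Discrete Math. 26 (2012), 1657--1669.

\bibitem{GMNPV} D. Gerbner, A. Methuku, D. T. Nagy, B. Patk\'os, M. Vizer, Stability results for vertex Tur\'an problems in Kneser graphs, arXiv:1804.03988.

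\bibitem{HM} A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. 18 (1967), 369--384.

\bibitem{Ka} G. O. H. Katona, A theorem of finite sets, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.

\bibitem{KN} G. O. H. Katona, D. T. Nagy, Union-intersecting set systems, Graphs Combin. 31 (2015), 1507--1516.

\bibitem{KL} N. Keller, N. Lifshitz, The junta method for hypergraphs and the Erd\H os--Chv\'atal simplex conjecture, Adv. Math. 392 (2021), 107991.

\bibitem{Kr} J. B. Kruskal, The number of simplices in a complex, in: Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.

\bibitem{P} M. Plotkin, Binary codes with specified minimum distance, IRE Trans. Inform. Theory 6 (1960), 445--450.

\bibitem{T} A. Taherkhani, Size and structure of large $(s,t)$-union intersecting families, arXiv:1903.02614.

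\end{thebibliography}

\end{document}
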